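\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\begin{document}

\title{The exact Hausdorff measure of a class of\\random self-similar fractal trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Croydon built a family of random self-similar dendrites from a multiplicative cascade, and found their Hausdorff dimension $\alpha$ under extra conditions on the scaling factors. We prove that, with no extra condition, the natural measure on each of these trees is a constant multiple of a Hausdorff measure. Under a logarithmic moment assumption the gauge function is identified. For scaling factors bounded away from $0$ and $1$, we decide exactly when it can be taken to be $r^\alpha(\ln\ln(1/r))^\theta$, and give a formula for $\theta$. This formula differs from its Euclidean counterpart and exhibits a phase transition.
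\end{abstract}

\section{Introduction}

A random self-similar subset of Euclidean space whose pieces are scaled by factors $(w(i))_{i\in S}$, and do not overlap, has Hausdorff dimension equal to the solution $\alpha$ of
\begin{equation}\label{alpha}
E\sum_{i\in S}w(i)^\alpha=1,
\end{equation}
see \cite{Falconer}, \cite{MW}. Its $\alpha$-dimensional measure is usually zero, however, and a finer problem is to find a gauge function $h$ whose Hausdorff measure $\cH^h$ is positive and finite. Under further conditions, Graf, Mauldin and Williams \cite{GMW} showed that one can take
\[h_s(r):=r^\alpha\left(\ln\ln(1/r)\right)^s\]
with $s=1-\alpha/\beta$, where
\[\beta:=\inf\Big\{b>0:\ \sum_{i\in S}w(i)^b\leq1,\ P\mbox{-a.s.}\Big\}\in[\alpha,\infty].\]
For boundaries of Galton--Watson trees, the problem is treated in \cite{Liu} and \cite{Watanabe}.

Here we solve this problem for the trees introduced by Croydon \cite{Croydon}. Let $S=\{1,2,3\}$, fix $c\in(0,1/2)$, and let $T\subseteq\mathbb{R}^2$ be the attractor of the maps
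\[\psi_1(x,y)=\tfrac12(1-x,y),\qquad\psi_2(x,y)=\tfrac12(1+x,-y),\qquad\psi_3(x,y)=(\tfrac12+cy,cx).\]
Thus $T$ arises from an edge by repeatedly replacing each edge with a tripod, whose legs $1$ and $2$ join the ends of the old edge. If the legs are scaled at each replacement by an independent copy of a random triple $(w(1),w(2),w(3))\in(0,1]^3$, then in the limit one obtains a random metric $R$ on $T$ and a self-similar measure $\mu$, provided that
\smallskip

\noindent{\bf (A)} $E(w(1)+w(2))=1$,
\smallskip

\noindent{\bf (B)} $\sum_{i\in S}P(w(i)=1)<1$.
\smallskip

\noindent These two assumptions are in force throughout the article.

The main result of \cite{Croydon} is that $(T,R)$ has dimension $\alpha$ in two cases: when $w(1)+w(2)=1$ and the factors are bounded away from zero; and when the factors are independent and obey a tail condition at zero, called (C) there. Dimensions have since been found for large classes of recursive trees \cite{BCR}, \cite{BS}, \cite{RW}. In particular, $T$ can be described by grafting copies of itself on to an arc, as in the work of Rembart and Winkel (see \cite{RW}, Theorem 4.5), so we claim no novelty for the value of the dimension. Exact gauges are more delicate. Duquesne and Le Gall \cite{DLG} found the gauge $r^2\ln\ln(1/r)$ for the Brownian continuum random tree, which belongs to Croydon's family \cite{CH}, whereas the other stable trees have no continuous regularly varying exact gauge \cite{Duquesne}.

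Call a deterministic gauge $h$ {\it exact} if $\cH^h$ is $P$-a.s.\ a deterministic, positive and finite multiple of $\mu$ on the Borel sets of $(T,R)$. Theorem \ref{exist} shows that (A) and (B) alone imply the existence of an exact gauge, regularly varying with index $\alpha$. Theorem \ref{moment} expresses such a gauge through the moments of one random variable, under the assumption
\smallskip

\noindent{\bf (D)} $E\ln(1/w(2))<\infty$,
\smallskip

\noindent which holds in both of Croydon's cases. Theorem \ref{explicit} makes the gauge explicit. Put
\[\gamma:=\sup\{s\geq0:\ w(1)^s+w(2)^s\geq1,\ P\mbox{-a.s.}\}\in[0,1],\qquad\sigma:=\frac1\gamma-1\in[0,\infty].\]
The exponent that takes the place of $1-\alpha/\beta$ is
\begin{equation}\label{theta}
\theta:=\min\Big\{1,\ 1-\frac\alpha\beta+\alpha\sigma\Big\}.
\end{equation}
If $\sigma>1/\beta$ and (D) holds, then $h_1$ is exact. For factors bounded away from $0$ and $1$ we also settle the other cases. When $\sigma<1/\beta$, the gauge $h_\theta$ is exact if and only if an integral test is passed; when $\sigma=1/\beta$, none of the $h_s$ is exact.

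Formula (\ref{theta}) has a simple explanation. On an event of probability about $e^{-n}$, the mass of the tree can be raised to $n^{1-\alpha/\beta}$, as in the Euclidean setting. Here distances also depend on every generation of the cascade, and at a similar price an arc can be shortened by the factor $n^{-\sigma}$. Long arcs occupy little of the tree, so the two effects can be produced together. This works until the diameter falls to the size of the smallest pieces involved, which accounts for the minimum.

For an example, let the factors be independent and uniform on $[a,1-a]$, where $0\leq a<1/2$. Then $1/\beta=\log_3(1/(1-a))$ and $\sigma=\log_2(1/(2a))$, and these agree at a single point $a_*\approx0.37$. The gauge $h_1$ is exact for $a<a_*$, the gauge $h_\theta$ with $\theta<1$ is exact for $a>a_*$, and no $h_s$ is exact for $a=a_*$. The case $a=0$, with gauge $r^2\ln\ln(1/r)$, is the first example of \cite{Croydon}. The second is the continuum random tree, which has $\gamma=0$, so that the gauge of \cite{DLG} is recovered.

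Sections \ref{cascade} and \ref{balls} contain estimates for the cascade and for the measure of balls. The theorems are proved in Section \ref{measure}, where the main tool is an inequality between the cost of covering $T$ and the mass of its unusually heavy balls. For laws outside the scope of Theorem \ref{explicit} we do not have a closed form for the gauge. Proposition \ref{counter} shows that, without (D), the correction to $r^\alpha$ need not be bounded by any power of $\ln\ln(1/r)$.

\section{Multiplicative cascade estimates}\label{cascade}

Let $\Sigma_n:=S^n$ and $\Sigma_*:=\bigcup_{n\geq0}\Sigma_n$, and write $|i|$ for the length of a word $i$. To each $i\in\Sigma_*$ is attached an independent copy $(w(ij))_{j\in S}$ of the triple of scaling factors. Set $l(\emptyset):=1$, $l(ij):=l(i)w(ij)$, $\cF_n:=\sigma(w(i):|i|\leq n)$ and $F(s):=E\sum_{j\in S}w(j)^s$. Then $\alpha\in(1,\infty)$, $F(2\alpha)<1$ and $E(w(1)^2+w(2)^2)<1$. If $X$ is a function of the cascade, $X_i$ denotes the same function of the cascade rooted at $i$. Constants $c,C\in(0,\infty)$ are deterministic and may change from line to line.

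A {\it cut-set} is a finite set of words containing exactly one prefix of each infinite word. As $\max_{i\in\Sigma_n}l(i)\to0$, $P$-a.s., the minimal words with $l(i)\leq\delta$ form a cut-set $\Lambda_\delta$ for each $\delta\in(0,1)$. Given $\Lambda_\delta$ and the weights of its members and their prefixes, the cascades rooted at its members are independent copies of the original one.

The martingales
\[M(n):=\sum_{i\in\Sigma_n}l(i)^\alpha,\qquad R_\emptyset(n):=\sum_{i\in\{1,2\}^n}l(i)\]
have limits $M$ and $R_\emptyset$ which are $P$-a.s.\ positive, with mean one and finite moments of all positive orders (\cite{Croydon}, Sections 2 and 3). We have $E(M-M(n))^2=F(2\alpha)^n\operatorname{Var}M$, and similarly for $R_\emptyset$. Interpolating with higher moments gives, for each fixed $p\geq1$,
\begin{equation}\label{rate}
\|M-M(n)\|_p+\|R_\emptyset-R_\emptyset(n)\|_p\leq Ce^{-cn}.
\end{equation}

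We will also use an elementary renewal bound. If $(S_n)$ is a random walk, with any initial distribution, whose steps are non-negative and not a.s.\ zero, then
\begin{equation}\label{renewal}
\sum_nP(S_n\in I)\leq C(1+|I|)\quad\mbox{for every interval }I.
\end{equation}
For the walk from $0$ with step law $E\sum_jw(j)^\alpha\delta_{-\ln w(j)}$, the variable $S_n$ has law $E\sum_{i\in\Sigma_n}l(i)^\alpha\delta_{-\ln l(i)}$. Hence
\begin{equation}\label{count}
E\#\{i\in\Sigma_*:\ e^{-j-1}<l(i)\leq e^{-j}\}\leq Ce^{\alpha j},\qquad j\geq0.
\end{equation}

The first lemma and the moment recursion behind it go back to \cite{GMW} and \cite{Liu2}. We include the short proof.

\begin{lemma}\label{mass} $\|M\|_p\leq Cp^{1-\alpha/\beta}$ for all $p\geq1$.
\end{lemma}
\begin{proof} If $k_1+k_2+k_3=p$, then $\prod_jw(j)^{\alpha k_j}\leq\binom{p}{k_1,k_2,k_3}^{-\alpha/\beta}$. This is trivial for $\beta=\infty$, and otherwise follows by expanding $(\sum_jw(j)^\beta)^p\leq1$. Put $a_p:=EM^p/(p!)^{1-\alpha/\beta}$ and $K:=(1-F(2\alpha))^{-1}$. Taking $p$th moments in $M=\sum_jw(j)^\alpha M_j$ gives
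\[a_p\leq K\sum_{k_1+k_2+k_3=p,\ \max k_j<p}a_{k_1}a_{k_2}a_{k_3},\qquad p\geq2.\]
So $f_n:=\sum_{p=1}^na_pt^p$ satisfies $f_{n+1}\leq t+K(3f_n^2+f_n^3)$. For $t=1/(16K)$, induction yields $f_n\leq2t$, whence $a_p\leq C^p$.
\end{proof}

We turn to small values of $R_\emptyset$. Write $\Theta(v):=-\ln Ee^{-vR_\emptyset}$, so that $\Theta(v)\leq v$ and
\begin{equation}\label{Theta}
e^{-\Theta(v)}=E\exp\big(-\Theta(vw(1))-\Theta(vw(2))\big).
\end{equation}
Say that $\nu\in[0,\infty)$ is {\it attainable} if, for some constant $C_0$,
\begin{equation}\label{attain}
P(R_\emptyset\leq C_0n^{-\nu})\geq e^{-C_0n}\quad\mbox{for all real }n\geq1.
\end{equation}
If $s\in(0,1]$ and $\Theta(v)\leq Kv^s$ for $v\geq1$, then $1/s-1$ is attainable, because $P(vR_\emptyset\leq2Kv^s)\geq e^{-Kv^s}-e^{-2Kv^s}$. In the other direction, if $\gamma>0$ and $\Theta(v)\geq Av^\gamma$ for large $v$, then the identity $ER_\emptyset^{-p}=\Gamma(p)^{-1}\int_0^\infty v^{p-1}e^{-\Theta(v)}dv$ and Stirling's formula give
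\begin{equation}\label{negmom}
\limsup_{p\to\infty}p^{-\sigma}\|1/R_\emptyset\|_p\leq CA^{-1/\gamma},
\end{equation}
with $C$ depending only on $\gamma$.

\begin{lemma}\label{res} (a) Every $\nu\in\{0\}\cup[0,\sigma)$ is attainable.\\
(b) If $w(1),w(2)\geq\eta>0$, $P$-a.s., then $\gamma>0$, $\Theta(v)\geq cv^\gamma$ for $v\geq1$, and $\|1/R_\emptyset\|_p\leq Cp^\sigma$ for $p\geq1$.
\end{lemma}
\begin{proof} The case $\nu=0$ of (a) is clear. For $s\in(\gamma,1]$, there is a $\rho<1$ such that $P(w(1)^s+w(2)^s\leq\rho)>0$. Restricting (\ref{Theta}) to this event, we see that the finite number $K_u:=\sup_{0<v\leq u}v^{-s}\Theta(v)$ is at most $\max\{1,C+\rho K_u\}$. So $K_u$ is bounded in $u$, which proves (a).

In (b), $\gamma>0$ since $2\eta^s\geq1$ for small $s$. For $v>1$, let $\Lambda:=\Lambda_{1/v}\cap\{1,2\}^*$, where $\{1,2\}^*$ is the set of words without the letter $3$. Then $\sum_{i\in\Lambda}l(i)^\gamma\geq1$, so $|\Lambda|\geq v^\gamma$. Also $vR_\emptyset\geq\eta\sum_{i\in\Lambda}R_i$. Hence $\Theta(v)\geq\Theta(\eta)v^\gamma$, and (\ref{negmom}) applies.
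\end{proof}

Whether these bounds are sharp depends on how easily the triple comes close to its extreme values. Until the end of this section, suppose that $\beta<\infty$ and all three factors are at least $\eta>0$. They are then at most $\zeta:=(1-\eta^\beta)^{1/\beta}<1$. Define the non-negative variables
\[\Delta:=1-\sum_{j\in S}w(j)^\beta,\qquad\Delta':=w(1)^\gamma+w(2)^\gamma-1,\]
and, for $\Xi\in\{\Delta,\Delta'\}$,
\[\cI(\Xi):=\int_0^\infty\ln^+\ln\frac1{P(\Xi\leq x)}\,dx.\]
For $a>0$ and $v\geq1$, let $q(v)=q_{\Xi,a}(v)$ be the least $x\geq0$ with $P(\Xi\leq x)\geq\exp(-v^a)$. This function is non-increasing and bounded by $1$, and
\[P(\Xi<q(v))\leq\exp(-v^a)\leq P(\Xi\leq q(v)),\qquad\int_1^\infty q(v)\frac{dv}v=\frac{\cI(\Xi)}a.\]
Comparing sums with the integral gives two facts.
\begin{itemize}
\item[(i)] If $\cI(\Xi)<\infty$, then $\sum_{m:v_m\geq1}q(v_m)$ is bounded uniformly over sequences with $v_{m+1}\leq\zeta v_m$.
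\item[(ii)] If $\cI(\Xi)=\infty$ and $v_*\geq1$, then $\sum_{m:v_m\geq v_*}q(v_m)\to\infty$ as $v_0\to\infty$, uniformly over sequences with $v_{m+1}\in[\eta v_m,\zeta v_m]$.
\end{itemize}
A hypothesis in the same spirit as $\cI(\Delta)<\infty$ is used in \cite{GMW}.

\begin{lemma}\label{test} Suppose the factors are bounded away from zero and $\beta<\infty$.\\
(a) If $\cI(\Delta)=\infty$, then $\|M\|_p=o(p^{1-\alpha/\beta})$.\\
(b) If $\cI(\Delta')=\infty$, then $\|1/R_\emptyset\|_p=o(p^\sigma)$.\\
(c) If $\cI(\Delta')<\infty$, then $\sigma$ is attainable.
\end{lemma}
\begin{proof} Write $f^+(v)$ and $f^-(v)$ for the supremum and infimum of a function $f$ over $[\eta v,\zeta v]$. In each part we iterate an inequality along points that nearly attain these extrema.

(a) By Lemma \ref{mass} and the exponential series, $f(v):=v^{-\beta}\ln E\exp(v^\alpha M)$ is bounded on $[\eta,\infty)$. With $q=q_{\Delta,2\beta}$,
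\[e^{v^\beta f(v)}\leq Ee^{v^\beta(1-\Delta)f^+(v)}\leq e^{v^\beta(1-q(v))f^+(v)}+e^{Cv^\beta-v^{2\beta}}.\]
Thus $f(v)\leq(1-q(v))f^+(v)+v^{-\beta}\ln2$ for large $v$. Iterating down to any large $v_*$ and using (ii), we get $\limsup_{v\to\infty}f(v)\leq Cv_*^{-\beta}$. So $f(v)\to0$. Apply $EM^p\leq(p/y)^pEe^{yM}$ with $y=(Ap)^{\alpha/\beta}$ to obtain $\limsup_pp^{\alpha/\beta-1}\|M\|_p\leq A^{-\alpha/\beta}$ for every $A$.

(b) Let $f(v):=v^{-\gamma}\Theta(v)$, which is bounded away from zero on $[\eta,\infty)$, and let $q=q_{\Delta',2}$. For large $v$ we have $P(\Delta'<q(v))\leq\frac12e^{-\Theta(v)}$, and so (\ref{Theta}) gives
\[f(v)\geq(1+q(v))f^-(v)-v^{-\gamma}\ln2\geq(1+q(v)-Cv^{-\gamma})f^-(v).\]
By (ii), $f(v)\to\infty$. Now use (\ref{negmom}).

(c) Keep the same $f$ and take $q=q_{\Delta',\gamma/2}$. Restricting (\ref{Theta}) to $\{\Delta'\leq q(v)\}$ gives $f(v)\leq v^{-\gamma/2}+(1+q(v))f^+(v)$ for $v\geq1$. Since $f\leq1$ on $(0,1]$, it follows from (i) that $f$ is bounded.
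\end{proof}

\section{Balls in random self-similar dendrites}\label{balls}

Put $x_0:=(0,0)$, $x_1:=(1,0)$ and $o:=(\frac12,0)$. Note that $\psi_j(x_0)=o$ for every $j\in S$, while $\psi_1(x_1)=x_0$ and $\psi_2(x_1)=x_1$. The {\it cell} $T_i:=\psi_i(T)$ has {\it ends} $\psi_i(x_0),\psi_i(x_1)$ and {\it centre} $o_i:=\psi_i(o)$. We take the following $P$-a.s.\ properties from \cite{Croydon}, Sections 3 and 4. They require only (A) and (B).
\begin{itemize}
\item The metric $R$ induces the Euclidean topology on the dendrite $T$, and is additive along arcs. The ends of $T_i$ are at distance $l(i)R_i$. All positive moments of $\diam T$ are finite, and $\max_{i\in\Sigma_n}\diam T_i\to0$.
\item The cells of a cut-set meet only at their ends, and form the edges of a graph tree. The vertices of degree three are the centres $o_i$, with $i$ a proper prefix of a word in the cut-set. The other vertices have degree one.
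\item There is a non-atomic Borel measure $\mu$ with $\mu(T_i)=l(i)^\alpha M_i$. (Croydon works with $\mu/M$.)
\item The map $\psi_i$ identifies $T_i$ with the tree built from the cascade rooted at $i$, with distances multiplied by $l(i)$ and masses by $l(i)^\alpha$.
\end{itemize}
Diameters and closed balls $B(x,r)$ always refer to $R$. Let $U$ be an exponential variable of mean one, independent of the cascade, and define
\[X(r):=\mu(B(x_0,r)),\qquad Y(r):=\mu(B(o,r)),\qquad Z:=\frac{Y(U)}{U^\alpha},\qquad g(p):=\|Z\|_p.\]
Estimates pass from $X$ to $Y$ through the identity
\begin{equation}\label{YX}
Y(r)=\sum_{j\in S}w(j)^\alpha X_j(r/w(j)).
\end{equation}
The next lemma is the only result of this section needed for Theorem \ref{exist}.

\begin{lemma}\label{power} For $p\geq1$ and $s\in(0,\alpha)$, there is a $C$ such that $\|Y(r)\|_p\leq Cr^s$ for all $r>0$.
\end{lemma}
\begin{proof} Let $X'(r):=\mu(B(x_1,r))$. A ball about $x_0$ can enter $T_2\cup T_3$ only through $o$, so
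\[X(r)\leq w(1)^\alpha X'_1(r/w(1))+\one_{\{w(1)R_1\leq r\}}\sum_{j=2,3}w(j)^\alpha X_j(r/w(j)).\]
The same bound holds for $X'(r)$ with the indices $1$ and $2$ exchanged. For $\delta>0$, let $K_\delta<\infty$ be the supremum over $r$ of $\max\{\|X(r)\|_p,\|X'(r)\|_p\}/(r^s+\delta)$. As $w^\alpha((r/w)^s+\delta)\leq w^{\alpha-s}(r^s+\delta)$ for $w\leq1$, independence shows that the ratio at $r$ is at most
\[K_\delta\max_{j=1,2}\left(\|w(j)^{\alpha-s}\|_p+2P(w(j)R_j\leq r)^{1/p}\right).\]
By (A), neither $w(1)$ nor $w(2)$ is a.s.\ equal to $1$. So the maximum is at most some $\rho<1$ for $r\leq r_0$, where $\rho$ and $r_0>0$ do not depend on $\delta$. It follows that $K_\delta\leq\|M\|_pr_0^{-s}$. Let $\delta\to0$ and use (\ref{YX}).
\end{proof}

For finer bounds we follow the cells containing $x_0$. Their addresses are $z_0:=\emptyset$ and $z_m:=12\dots2\in\Sigma_m$. The siblings of $z_m$ are $z_m'\in\{1,2\}^m$ and $z_m'':=z_{m-1}3$, and their cells are attached at $o_{z_{m-1}}$ by the end that corresponds to $x_0$. For $m\geq1$, set
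\[\rho_m:=R(x_0,o_{z_{m-1}})=l(z_m)R_{z_m}=\rho_{m+1}+l(z'_{m+1})R_{z'_{m+1}}.\]
Given a small constant $\varepsilon>0$, let
\[\cA_\delta:=\{i\in\Sigma_*:\ l(i)>\delta,\ R(x_0,o_i)\leq\varepsilon\delta\}.\]
For $\delta<1$, the ball $B(x_0,\varepsilon\delta)$ meets $1+2|\cA_\delta|$ cells of $\Lambda_\delta$. The centres $o_i$, $i\in\cA_\delta$, form a possibly empty rooted subtree of a binary tree, and given $\Lambda_\delta$ there are at most $4^n$ such subtrees with at most $n$ vertices. A union bound and Markov's inequality therefore give, for $n\in\mathbb N$ and $A,t>0$,
\begin{equation}\label{animal}
P(X(\varepsilon\delta)>An\delta^\alpha)\leq P(|\cA_\delta|>n)+4^n(Ee^{tM})^{2n+1}e^{-tAn}.
\end{equation}
The idea of controlling a ball by a subcritical cluster of short edges is Croydon's. The following version of it needs no independence within a triple.

\begin{lemma}\label{cluster} If (D) holds and $\varepsilon$ is small enough, then $E2^{|\cA_\delta|}\leq13/12$ for all $\delta>0$.
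\end{lemma}
\begin{proof} Let $N^d_\delta$ count the words in $\cA_\delta$ of length less than $d$. We prove the bound for $N^d_\delta$ by induction on $d$, for all $\delta$ at once. The cases $d=0$ and $\delta\geq1$ are trivial.

Let $\delta<1$ and $\tau:=\min\{m:l(z_m)\leq\delta\}$. If a word of $\cA_\delta$ equals $z_{m-1}$, or has $z_m'$ or $z_m''$ as a prefix, then $m\leq\tau$ and $\rho_m\leq\varepsilon\delta$. So if $\cA_\delta\neq\emptyset$, the least $n$ with $\rho_n\leq\varepsilon\delta$ satisfies $n\leq\tau$, and
\[N_\delta^{d+1}\leq\sum_{m=n}^\tau(1+N_m'+N_m'').\]
Here $N_m'$ is $N^d_{\delta/l(z_m')}$ computed from the cascade rooted at $z_m'$, and likewise for $N_m''$. Moreover, since $l(z_{m-1})>\delta$ for $m\leq\tau$, the inequality $\rho_n\leq\varepsilon\delta$ forces $w(z_\tau)R_{z_\tau}\leq\varepsilon$, and $w(z_m')R_{z_m'}\leq\varepsilon$ for $n<m\leq\tau$.

Put $\pi(x):=P(xR_\emptyset\leq\varepsilon)$. We sum over the possible values $n\leq k$ of $n$ and $\tau$, and condition on the triples attached to $z_0,\dots,z_{k-1}$. The cascades rooted at $z_k$ and at $z_m',z_m''$, $m\leq k$, are then independent. The induction hypothesis, together with $2(13/12)^2\leq3$ and the inequality $2^N\one_B\leq2^N-1+\one_B$, gives
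\begin{equation}\label{sum}
E2^{N_\delta^{d+1}}-1\leq9\sum_{1\leq n\leq k}E\Big(\one_{\{\tau=k\}}\pi(w(z_k))\prod_{n<m<k}3\big(\tfrac1{12}+\pi(w(z_m'))\big)\Big).
\end{equation}
The pairs $(w(z_m),w(z_m'))$, $m\geq2$, are independent copies of $(w(2),w(1))$. For small $\varepsilon$, each factor of the product has mean at most $1/2$.

Fix $j=k-n\geq1$. Given the pairs indexed by $n+1,\dots,k$, the event $\{\tau=k\}$ says that $-\ln l(z_n)$ lies in an interval of length $-\ln w(z_k)$, determined by those pairs and $\delta$. Their joint law does not depend on $n$. By (\ref{renewal}), the expectations in (\ref{sum}) with $k-n=j$ thus add up to at most $C2^{1-j}\chi$, where
\[\chi:=E\big((1-\ln w(2))\pi(w(2))\big).\]
Those with $k=n\geq2$ add up to at most $C\chi$ in the same way, and the one with $k=n=1$ is at most $E\pi(w(1))$. So the right-hand side of (\ref{sum}) is at most $9E\pi(w(1))+C\chi$. By (D) and dominated convergence, this is below $1/12$ for some $\varepsilon$ independent of $d$ and $\delta$.
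\end{proof}

\begin{proposition}\label{gupper} (a) If (D) holds, then $g(p)\leq Cp$ for $p\geq1$.\\
(b) If $w(1),w(2)\geq\eta>0$, $P$-a.s., then $g(p)\leq C\|M\|_{4p}\|1/R_\emptyset\|_{4\alpha p}^\alpha$ for $p\geq1$.\\
(c) If all three factors are at least $\eta>0$, and $\sigma=1/\beta>0$, then $g(p)=o(p)$.
\end{proposition}
\begin{proof} (a) By Lemma \ref{mass}, $Ee^{tM}<\infty$ for some $t>0$. By Lemma \ref{cluster}, the right-hand side of (\ref{animal}) is at most $C2^{-n}$ when $A$ is large. Thus $\|X(r)\|_p\leq Cpr^\alpha$ for $r<\varepsilon$, and the same holds for $r\geq\varepsilon$ because $X(r)\leq M$. Now use (\ref{YX}).

(b) Set $\rho_0:=\infty$ and let $n$ be the last index with $\rho_n>r$. Then $B(x_0,r)\subseteq T_{z_n}$ and $r\geq\rho_{n+1}\geq\eta l(z_n)R_{z_{n+1}}$, so that $r^{-\alpha}X(r)\leq\eta^{-\alpha}M_{z_n}R_{z_{n+1}}^{-\alpha}$. Summing over the values of $n$ and applying H\"older's inequality,
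\[E(r^{-\alpha}X(r))^p\leq\left(\eta^{-\alpha}\|M\|_{4p}\|1/R_\emptyset\|_{4\alpha p}^\alpha\right)^p\sum_{n\geq0}P(\rho_n>r)^{1/2}.\]
As $E\rho_n$ decays geometrically for $n\geq1$, the sum is at most $C(1+r^{-1/2})$. The claim follows from (\ref{YX}) and $EU^{-1/2}<\infty$.

(c) Optimising $P(R_\emptyset\leq x)\leq e^{vx-\Theta(v)}$ with Lemma \ref{res}(b) gives $P(R_\emptyset\leq x)\leq\exp(-cx^{-\beta})$ for small $x$. Put $L_i:=l(i)/\delta$ and $Q:=\sum_{i\in\cA_\delta}L_i^\beta$. We claim that $Ee^Q\leq e$ for all $\delta$ when $\varepsilon$ is small. As before, we truncate at length $d$ and use induction.

The triples attached to $\{1,2\}^*$ determine $\cA':=\cA_\delta\cap\{1,2\}^*$, and every other word of $\cA_\delta$ has a prefix $i3$ with $i\in\cA'$. Given these triples, the induction hypothesis bounds the conditional expectation at the next stage by $\exp\sum_{i\in\cA'}(L_i^\beta+1)\leq\exp(2\sum_{i\in\cA'}L_i^\beta)$. If $\cA'\neq\emptyset$, all of its words extend the first $z_n$ belonging to it. Since $w(1)^\beta+w(2)^\beta\leq1-\eta^\beta$, we have $\sum_{i\in\cA'}L_i^\beta\leq\eta^{-\beta}L_{z_n}^\beta$. Also $L_{z_n}>1$ and $R_{z_{n+1}}\leq\varepsilon/(\eta L_{z_n})$. The expectation is therefore at most
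\[1+E\sum_{n:L_{z_n}>1}\exp\left(2\eta^{-\beta}L_{z_n}^\beta-c(\eta L_{z_n}/\varepsilon)^\beta\right).\]
Because $L_{z_{n+1}}\leq\zeta L_{z_n}$, this is at most $e$ for small $\varepsilon$, proving the claim.

Balls are connected, so $\cA_\delta$ is closed under taking longest common prefixes. Under the prefix order it is thus a tree in which each vertex has at most three children. If it has $N$ vertices, it contains at least $cN\ln N$ pairs $(i,j)$ with $i$ a prefix of $j$. For a given $i$, the number of such $j$ is at most the number of words of $\Lambda_\delta$ extending $i$, and this is at most $(L_i/\eta)^\beta$. Hence $Q\geq cN\ln N$, and $P(|\cA_\delta|>n)\leq Ce^{-cn\ln n}$.

By Lemma \ref{mass}, $Ee^{tM}<\infty$ for every $t$. Given $t$, we can therefore choose $A$ so that the right-hand side of (\ref{animal}) is at most $C_te^{-tAn/2}$. It follows that $\sup_rE\exp(tr^{-\alpha}X(r))<\infty$ for every $t$. Then $Ee^{tZ}<\infty$ for every $t$, and so $g(p)=o(p)$.
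\end{proof}

To bound $g$ from below, we use separate cells to supply mass and to shorten distances. For a parameter $t>0$, define
\[\Psi(v,d):=\ln E\exp\big(tv^\alpha X(d/v)\big)\in[0,\infty].\]
Note that $v^\alpha X(d/v)$ is the mass within distance $d$ of $x_0$ once the tree has been scaled by $v$.

\begin{lemma}\label{block} Let $\nu$ satisfy (\ref{attain}). Split a deterministic cut-set into two parts $I$ and $J$, with every word of $I$ ending in $3$. Let $\mathcal E$ be an event of positive probability determined by the weights of the words of the cut-set and their prefixes. Then, for $v,d>0$ and $n\geq1$,
\[\Psi(v,d+C_0|J|vn^{-\nu})\geq\ln P(\mathcal E)-C_0|J|n+\inf_{\mathcal E}\sum_{i\in I}\Psi(vl(i),d).\]
\end{lemma}
\begin{proof} For $i\in I$, the end $\psi_i(x_1)$ is a leaf of the graph tree, different from $x_0$. So the path from $x_0$ to any $\psi_i(x_0)$, $i\in I$, uses only edges from $J$. If $R_j\leq C_0n^{-\nu}$ for all $j\in J$, its length is at most $C_0|J|n^{-\nu}$, and
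\[X(d/v+C_0|J|n^{-\nu})\geq\sum_{i\in I}l(i)^\alpha X_i\big(d/(vl(i))\big).\]
The event $\mathcal E$ and the cascades rooted at the words of the cut-set are independent, and the result follows.
\end{proof}

\begin{proposition}\label{glower} We have $\limsup_{p\to\infty}p^{-s}g(p)>0$ in each of the following cases.\\
(a) $s=1-\alpha(1/b-\nu)^+$, where $0<b<\beta$, $\nu$ is attainable and $b\nu\neq1$.\\
(b) $s=\theta$, the factors are bounded away from zero, $\sigma<1/\beta$ and $\cI(\Delta)+\cI(\Delta')<\infty$.
\end{proposition}
\begin{proof} In case (b), put $b:=\beta$ and $\nu:=\sigma$, which is attainable by Lemma \ref{test}(c). In both cases let $a:=(1-b\nu)^+$, so that $s=1-a\alpha/b$. It is enough to find $t$ and $C_1$ such that
\begin{equation}\label{goal}
\Psi(u,C_1u^a)\geq u^b\quad\mbox{for all large }u.
\end{equation}
Indeed, let $r:=C_1u^{a-1}$ and $n:=u^b$. For small $c$, the event $\{U\in[r,2r],\,w(3)\geq c\}$ has probability at least $c/u$, and on it $Z\geq(c/2r)^\alpha X_3(r)$. So (\ref{goal}) gives $Ee^{yZ}\geq cu^{-1}e^n$ with $y=Cn^{1-s}$. If $g(p)=o(p^s)$, then $s>0$, and for integers $p$ above a threshold independent of $u$,
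\[\frac{(yg(p))^p}{p!}\leq2^{-p}(n/p)^{(1-s)p}\leq2^{-p}e^{n/e}.\]
Then $Ee^{yZ}$ is at most $2e^{n/e}$ plus a polynomial in $y$, a contradiction.

{\it Case (a).} Since $b<\beta$, there are $\rho>1$ and $\eta_0>0$ such that, with positive probability, $\sum_jw(j)^b\geq\rho$ and all three factors are at least $\eta_0$. By (B), we can also arrange that $P(\eta_0\leq w(3)\leq\zeta_0)>0$ for some $\zeta_0<1$. Choose $k$ with $\rho^{k-1}\eta_0^b\geq2$. Let $I$ be the set of words of $\Sigma_k$ ending in $3$, and $J:=\Sigma_k\setminus I$. Let $\mathcal E$ be the event that the first requirement is met by every triple attached to a word of length less than $k-1$, and the second by every triple attached to a word of length $k-1$. On $\mathcal E$, we have $\sum_{i\in I}l(i)^b\geq2$, and $\eta_1:=\eta_0^k\leq l(i)\leq\zeta_0$ for $i\in I$.

For $v\geq\eta_1$, set $d(v):=1+C\int_{\eta_1}^vx^{-b\nu}dx$. If $C$ is large, then for $v\geq1$ we have $d(v)-d(\zeta_0v)\geq C_0|J|v^{1-b\nu}$, and $d(v)\leq C_1v^a$ for some $C_1$. Let $A:=1+C_0|J|-\ln P(\mathcal E)$. By Jensen's inequality, we can choose $t$ so that $\Psi(v,d(v))\geq Av^b$ on $[\eta_1,1]$. If $v>1$ and this bound holds on $[\eta_1,\zeta_0v]$, then Lemma \ref{block} with $n=v^b$ gives $\Psi(v,d(v))\geq-Av^b+2Av^b$. The bound thus holds for all $v\geq\eta_1$, and (\ref{goal}) follows.

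{\it Case (b).} We can no longer afford to lose a constant factor at each step, so the cut-set will vary with the scale. Let $\eta,\zeta$ be as in Section \ref{cascade} and $q:=q_{\Delta,\beta/2}$. Fix $\epsilon>0$ with $\epsilon\leq\beta/4$, $\epsilon(1+2\sigma)\leq a/2$ and $\epsilon\ln(1/\eta)\leq1$. For $1\leq v\leq u$, put
\[y:=\min\{\ln v,\ln(u/v)\},\qquad k:=\lceil k_0+\epsilon y\rceil,\qquad n:=v^\beta e^{-2\epsilon y}\geq v^{\beta/2},\]
and $\kappa(v):=\eta^{-\beta}q(v)+(1-\eta^\beta)^k$. Choose $k_0$ and $v_*\geq1$, independently of $u$, so that $\kappa\leq1/2$ on $[v_*,u]$.

Let $J:=\{1,2\}^k$ and $I:=\{j3:j\in\{1,2\}^*,\,|j|<k\}$. Let $\mathcal E$ be the event that $\Delta_j\leq q(v)$ for all $j\in\{1,2\}^*$ with $|j|<k$, so that $\ln P(\mathcal E)\geq-2^kv^{\beta/2}$. Since $\sum_{j\in\{1,2\}^m}l(j)^\beta\leq(1-\eta^\beta)^m$, on $\mathcal E$ we have
\[\sum_{i\in I}l(i)^\beta=1-\sum_{j\in\{1,2\}^*,\,|j|<k}l(j)^\beta\Delta_j-\sum_{j\in J}l(j)^\beta\geq1-\kappa(v).\]
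Also $\eta_1:=\eta^{k_0+1}\leq vl(i)\leq\zeta v$ for $i\in I$. By the choice of $\epsilon$,
\[C_0|J|vn^{-\sigma}\leq Cv^ae^{\epsilon(1+2\sigma)y}\leq C(uv)^{a/2}\leq d(v)-d(\zeta v),\]
where now $d(v):=C_1(uv)^{a/2}$ with $C_1$ large. Lemma \ref{block} shows that $f(v):=v^{-\beta}\Psi(v,d(v))$ satisfies
\[f(v)\geq(1-\kappa(v))\inf_{[\eta_1,\zeta v]}f-Ce^{-\epsilon y},\qquad v_*\leq v\leq u.\]
Along any sequence in $[v_*,u]$ with $v_{m+1}\leq\zeta v_m$, the sums of $e^{-\epsilon y}$ and of $\kappa$ are bounded independently of $u$; for the latter we use (i). By Jensen's inequality, $f\geq ct$ on $[\eta_1,v_*]$. Iterating, $f(u)\geq ct-C$ with constants independent of $u$ and $t$. A large $t$ gives (\ref{goal}).
\end{proof}

\section{The Hausdorff measure of $T$}\label{measure}

Recall that $\cH^h(A)$ is the limit, as $\delta\to0$, of the infimum of $\sum_jh(\diam A_j)$ over countable covers of $A$ by sets of diameter at most $\delta$. We call $h$ {\it admissible} if $h(0)=0$ and $h(r)=r^\alpha\phi(\ln(1/r))$ for small $r$, where $\ln\phi$ is non-decreasing and locally Lipschitz, with derivative tending to zero at infinity. Near zero, such an $h$ is continuous, increasing and regularly varying with index $\alpha$. The gauges $h_s$, $s\geq0$, are admissible.

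We begin with a standard consequence of self-similarity.

\begin{lemma}\label{multiple} If $h$ is admissible and $c_h:=E\cH^h(T)<\infty$, then $\cH^h=c_h\mu$, $P$-a.s.
\end{lemma}
\begin{proof} The cells of generation $n$ that meet a set form a neighbourhood of it, with nearly the same diameter when $n$ is large. By compactness, $H:=\cH^h(T)$ can therefore be computed from finite covers by finite unions of cells, and so it is a measurable function of the cascade. Regular variation gives $\cH^h(T_i)=l(i)^\alpha H_i$. Points are null, so $H=\sum_{i\in\Sigma_n}l(i)^\alpha H_i$ and $E(H|\cF_n)=c_hM(n)$. Letting $n\to\infty$, we find $H=c_hM$. The finite non-atomic measures $\cH^h$ and $c_h\mu$ thus agree on all cells, and hence on all Borel sets.
\end{proof}

For $I\subseteq\Sigma_n$, write $T_I:=\bigcup_{i\in I}T_i$. Upper bounds on $c_h$ will come from the positive, non-increasing sequence
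\[\Phi(n):=E\min_{\mathcal P}\sum_{I\in\mathcal P}(\diam T_I)^\alpha,\]
where $\mathcal P$ runs over the partitions of $\Sigma_n$. For lower bounds, let $B_i(r):=T_i\cap B(o_i,r)$ and, for $k\in\mathbb Z$ and $\lambda>0$,
\[D_k(\lambda):=\bigcup\left\{B_i(e^{-k}):\ i\in\Sigma_*,\ \mu(B_i(e^{-k}))>\lambda e^{-\alpha k}\right\}.\]

\begin{lemma}\label{criteria} Let $h$ be admissible.\\
(a) $c_h\leq\liminf_{n\to\infty}\phi(3n)\Phi(n)$.\\
(b) If $E\mu(\bigcup_{k\geq k_0}D_k(A\phi(k)))<1$ for some $A$ and $k_0$, then $c_h>0$.
\end{lemma}
\begin{proof} (a) Cover each cell of generation $n$ using an optimal partition for its own cascade. This gives at most $9^n$ sets, whose diameters tend to zero uniformly, and the sum of the $\alpha$th powers of the diameters has mean $\Phi(n)$. For small $d$ we have $h(d)\leq\phi(3n)d^\alpha+h(e^{-3n})$, and $9^nh(e^{-3n})\to0$. Apply Fatou's lemma.

(b) Let $G$ be the complement of the union. As $E\mu(T)=1$, we have $E\mu(G)>0$. Suppose that a set $W$ meets $G$ and $e^{-k-1}<\diam W\leq e^{-k}$, with $k$ large. Let $T_i$ be the smallest cell containing $W$. Each point of $W$ is joined to another by an arc containing $o_i$, so $W\subseteq B_i(e^{-k})$. The latter set meets $G$, and so its mass is at most $A\phi(k)e^{-\alpha k}\leq Ae^\alpha h(\diam W)$. Summing over a cover gives $\mu(G)\leq Ae^\alpha\cH^h(T)$.
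\end{proof}

\begin{lemma}\label{first} For $p\geq2$, the integral $J_p:=\int_0^\infty E(s^{-\alpha}Y(s))^ps^{\alpha-1}ds$ is finite. There is a constant $C$, independent of $p,k,\lambda$, such that
\[E\mu(D_k(\lambda))\leq C^p\lambda^{1-p}J_p\qquad\mbox{and}\qquad J_p\leq(Cg(p))^p.\]
\end{lemma}
\begin{proof} Finiteness follows from Lemma \ref{power} near zero, and from $Y\leq M$ near infinity. Let $r=e^{-k}$. Since $\mu(B_i(r))=l(i)^\alpha Y_i(r/l(i))$, we obtain from (\ref{count}) that
\[E\mu(D_k(\lambda))\leq(\lambda r^\alpha)^{1-p}\sum_iE\mu(B_i(r))^p\leq C\lambda^{1-p}\sum_{j\geq0}(re^j)^{\alpha(1-p)}EY(re^{j+1})^p.\]
The $j$th summand is at most $e^{2\alpha p}$ times the part of $J_p$ over $[re^{j+1},re^{j+2}]$. This proves the first inequality. The part of $J_p$ over $(0,p]$ is at most $p^{\alpha-1}e^pg(p)^p$. By Lemma \ref{mass}, the remainder is at most $(Cp)^pp^{-\alpha(p-1)}\leq pC^p$. As $g(p)\geq g(1)>0$, the second inequality follows.
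\end{proof}

The next result ties the two parts of Lemma \ref{criteria} together. It says that if heavy balls carry a noticeable mass, then they can be used to lower the cost of a cover.

\begin{proposition}\label{key} Let $A_0:=2\cdot9^\alpha$. There are constants $K\in\mathbb N$ and $C$ such that, for all integers $n\geq0$, $t\geq1$ and all $\lambda\geq A_0/\Phi(n)$,
\[E\mu\Big(\bigcup_{|k|\leq t}D_k(\lambda)\Big)\leq2\left(1-\frac{\Phi(n+Kt)}{\Phi(n)}\right)+Ce^{-t}.\]
\end{proposition}
\begin{proof} Write $D$ for the union and $y:=\Phi(n)$. Let $m:=K't$ and $N:=Kt$, with integers $K'<K$. We first approximate masses and diameters by $\cF_N$-measurable quantities. For non-empty $I\subseteq\Sigma_m$, put $\hat\mu(I):=\sum_{i\in I}l(i)^\alpha M_i(N-m)$. Give the edges $i\in\Sigma_m$ of the graph tree the lengths $l(i)R_i(N-m)$, and let $\hat d(I)$ be the greatest distance between ends of edges in $I$. Then $|\diam T_I-\hat d(I)|\leq\varepsilon_1$ and $|\mu(T_I)-\hat\mu(I)|\leq\varepsilon_2$, where
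\begin{align*}
\varepsilon_1&:=2\max_{i\in\Sigma_m}\diam T_i+\sum_{i\in\Sigma_m}l(i)|R_i-R_i(N-m)|,\\
\varepsilon_2&:=\sum_{i\in\Sigma_m}l(i)^\alpha|M_i-M_i(N-m)|.
\end{align*}
By (\ref{rate}), $\|\varepsilon_1\|_{2\alpha}\leq CF(2\alpha)^{m/(2\alpha)}+C3^me^{-c(N-m)}$ and $E\varepsilon_2\leq Ce^{-c(N-m)}$. Choose $K'$ and then $K$ so that both are at most $Ce^{-2t}$. With $\xi:=(e^t\varepsilon_1)^\alpha$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{errors}
E\varepsilon_2+E(\xi M)+E(\xi M(N))\leq Ce^{-t}.
\end{equation}

Among all families of disjoint non-empty subsets of $\Sigma_m$, let $\cV$ maximise
\[\sum_{I\in\cV}\left(y\hat\mu(I)-(\hat d(I)+e^{-t})^\alpha\right),\]
with ties broken by a fixed rule, and call the maximum $G$. Then $\cV$ is $\cF_N$-measurable. The empty family is allowed, so $G\geq0$, and hence $\sum_{I\in\cV}(\hat d(I)+e^{-t})^\alpha\leq yM(N)$. Consequently
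\[\sum_{I\in\cV}(\diam T_I)^\alpha\leq(1+\xi)\sum_{I\in\cV}(\hat d(I)+e^{-t})^\alpha\leq\sum_{I\in\cV}(\hat d(I)+e^{-t})^\alpha+y\xi M(N).\]
Cover $T$ by the sets $T_I$, $I\in\cV$, together with an optimal cover of depth $n$ for each remaining cell of generation $N$. Given $\cF_N$, the latter covers have expected cost $y(M(N)-\sum_{I\in\cV}\hat\mu(I))$. By (\ref{errors}),
\begin{equation}\label{gain}
\Phi(n+N)\leq y-EG+Cye^{-t}.
\end{equation}

We bound $G$ from below by Vitali's argument. The set $D$ is covered by balls $B(x,r)$ with $r\in\{e^{-t},\dots,e^t\}$ and mass greater than $\lambda r^\alpha$. Selecting greedily in decreasing order of radius, we find finitely many disjoint balls $B(x^j,r_j)$ of this kind such that the balls $B(x^j,3r_j)$ cover $D$. Let $I_j$ consist of those $i\in\Sigma_m$ for which $T_i$ meets $B(x^j,3r_j)$ but no earlier enlarged ball, and discard empty sets. The union $W$ of the $T_{I_j}$ contains $D$ and all the selected balls, so $\sum_jr_j^\alpha\leq\mu(W)/\lambda$. If $\xi\leq1$, then $\hat d(I_j)+e^{-t}\leq6r_j+2\varepsilon_1+e^{-t}\leq9r_j$, and therefore
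\[G\geq y(\mu(W)-\varepsilon_2)-9^\alpha\mu(W)/\lambda\geq y(\mu(D)/2-\varepsilon_2).\]
Since $G\geq0$, we have $G\geq y(\mu(D)/2-\varepsilon_2-\xi M)$ whatever the value of $\xi$. Combine this with (\ref{errors}) and (\ref{gain}).
\end{proof}

We can now prove the existence of an exact gauge for every tree in the family.

\begin{theorem}\label{exist} Under (A) and (B), there is a deterministic admissible gauge $h$ such that $\cH^h=\mu$ on the Borel sets of $(T,R)$, $P$-a.s. In particular, $\dim_H(T)=\alpha$, $P$-a.s.
\end{theorem}
\begin{proof} For $\phi(t)=t^\epsilon$, where $\epsilon>0$, Lemma \ref{first} with large $p$ shows that $\sum_{k\geq1}E\mu(D_k(\phi(k)))<\infty$. The two parts of Lemma \ref{criteria} then give $\liminf_nn^\epsilon\Phi(n)>0$. As $\epsilon$ is arbitrary, and $\Phi$ is non-increasing,
\[\limsup_{n\to\infty}\frac{\Phi((1+12K)n)}{\Phi(n)}=1.\]
Take $n_j\to\infty$ along which the ratio tends to $1$, and set
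\[\phi_j(t):=\Phi(n_j)^{-1}\exp\left((\sqrt t-\sqrt{3n_j})^+\right).\]
We estimate the mass of $D_k(A_0\phi_j(k))$ by Proposition \ref{key} for $k\leq12n_j$. For larger $k$ we have $\phi_j(k)\geq\Phi(0)^{-1}e^{\sqrt k/2}$, and we use Lemma \ref{first} with $p=2$. This yields
\[E\mu\Big(\bigcup_{k\geq1}D_k(A_0\phi_j(k))\Big)\leq2\left(1-\frac{\Phi((1+12K)n_j)}{\Phi(n_j)}\right)+Ce^{-12n_j}+C\sum_{k>12n_j}e^{-\sqrt k/2}.\]
The right-hand side tends to zero. After passing to a subsequence, its sum over $j$ is less than $1$.

Let $\phi:=\inf_j\phi_j\geq\Phi(0)^{-1}$. Then $\ln\phi(t)$ is a non-decreasing $1$-Lipschitz function of $\sqrt t$, so $\phi$ defines an admissible gauge $h$. Since $D_k(A_0\phi(k))=\bigcup_jD_k(A_0\phi_j(k))$, Lemma \ref{criteria}(b) gives $c_h>0$. Since $\phi(3n_j)\Phi(n_j)\leq1$, Lemma \ref{criteria}(a) gives $c_h\leq1$. By Lemma \ref{multiple}, the gauge $h/c_h$ has the required property.
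\end{proof}

To identify the gauge, we use a quantitative consequence of Proposition \ref{key}.

\begin{corollary}\label{decay} There is a constant $C$ such that the following holds for all large $p$. If $r,\lambda\in[e^{-p},e^p]$ and $P(Y(r)\geq\lambda r^\alpha)\geq e^{-p}$, then $\Phi(n)\leq C/\lambda$ for all $n\geq e^{Cp}$.
\end{corollary}
\begin{proof} Choose $k$ with $e^{-k-1}<r\leq e^{-k}$. On the event in question, $B(o,r)\subseteq D_k(e^{-\alpha}\lambda)$. So the latter set has expected mass at least $a:=e^{-(\alpha+2)p}$. Take $t:=\lceil(\alpha+3)p\rceil$. By Proposition \ref{key}, $\Phi(n+Kt)\leq(1-a/4)\Phi(n)$ as long as $\Phi(n)\geq A_0e^\alpha/\lambda$. Thus $\Phi(\lceil a^{-2}\rceil Kt)\leq\max\{A_0e^\alpha/\lambda,\Phi(0)e^{-1/(4a)}\}\leq C/\lambda$.
\end{proof}

\begin{theorem}\label{moment} Assume (A), (B) and (D). Then the gauge
\[h_*(r):=r^\alpha g\big(\ln\ln(1/r)\big)\]
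is exact. Furthermore, for $s\in[0,1]$, according as $\limsup_{p\to\infty}p^{-s}g(p)$ is zero, positive and finite, or infinite, we have that $\cH^{h_s}(T)=\infty$, that $h_s$ is exact, or that $\cH^{h_s}(T)=0$, $P$-a.s.
\end{theorem}
\begin{proof} The function $g$ is non-decreasing, and $g(p)\leq Cp$ by Proposition \ref{gupper}(a). Convexity of $p\ln g(p)$ gives $(\ln g)'(p)\leq2p^{-1}\ln(g(2p)/g(p))\to0$, so $h_*$ is admissible. Lemma \ref{first} with $p=\ln k$ shows that, for large $A$ and $k$,
\[E\mu\big(D_k(Ag(\ln k))\big)\leq Ag(\ln k)(C/A)^{\ln k}\leq Ag(\ln k)k^{-2}.\]
This is summable, and hence $c_{h_*}>0$.

Call $p\geq1$ {\it regular} if $g(p')\leq(p'/p)^2g(p)$ for all $p'\geq p$. For any $p$, the function $x^{-2}g(x)$ attains its maximum over $[p,\infty)$ at some point $\bar p$. This point is regular, and $\bar p^{-s}g(\bar p)\geq p^{-s}g(p)$. So there are arbitrarily large regular points, and the upper limit in the statement can be taken along them.

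For a large regular $p$, the Paley--Zygmund inequality applied to $Z^p$ gives $P(Z\geq g(p)/2)\geq4^{-2p-1}\geq3e^{-4p}$. As $P(U\notin[e^{-4p},e^{4p}])\leq2e^{-4p}$, there is an $r$ in this interval with $P(Y(r)\geq g(p)r^\alpha/2)\geq e^{-4p}$. By Corollary \ref{decay}, there is a constant $C\geq1$ such that
\[\Phi(n_p)\leq C/g(p),\qquad\mbox{where }n_p:=\lceil e^{Cp}\rceil.\]
Regularity gives $g(\ln(3n_p))\leq Cg(p)$. So $c_{h_*}<\infty$ by Lemma \ref{criteria}(a), and $h_*$ is exact.

The same bound gives $c_{h_s}\leq C/\limsup_pp^{-s}g(p)$. On the other hand, comparing the gauges gives $\cH^{h_s}(T)\geq\cH^{h_*}(T)/\limsup_pp^{-s}g(p)$. The remaining claims follow from these two inequalities and Lemma \ref{multiple}.
\end{proof}

Combining this with the estimates of Section \ref{balls} gives the explicit gauges. Recall $\theta$ from (\ref{theta}), and $\Delta$, $\Delta'$, $\cI$ from Section \ref{cascade}.

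\begin{theorem}\label{explicit} Assume (A) and (B).\\
(a) If $\sigma>1/\beta$ and (D) holds, then $h_1(r)=r^\alpha\ln\ln(1/r)$ is exact.\\
(b) If $w(1)$ and $w(2)$ are bounded away from zero, then $P$-a.s.\ $\cH^{h_s}(T)=0$ for $0\leq s<\theta$, and $\cH^{h_s}(T)=\infty$ for $s>\theta$.\\
(c) Suppose that all three factors are bounded away from zero, $\beta<\infty$ and $\sigma\leq1/\beta$. Then $h_\theta$ is exact if
\[\sigma<1/\beta\qquad\mbox{and}\qquad\cI(\Delta)+\cI(\Delta')<\infty,\]
and otherwise $\cH^{h_\theta}(T)=\infty$, $P$-a.s.
\end{theorem}
\begin{proof} We apply Theorem \ref{moment} in each case. For (a), use Proposition \ref{gupper}(a), and Proposition \ref{glower}(a) with $b<\beta$ and $\nu<\sigma$ chosen so that $b\nu>1$. Such a $\nu$ is attainable by Lemma \ref{res}(a).

In (b), Proposition \ref{gupper}(a),(b) and Lemmas \ref{mass} and \ref{res}(b) give $g(p)\leq Cp^\theta$. So $h_s/h_*\to\infty$ at zero when $s>\theta$. For $s<\theta$, Proposition \ref{glower}(a) with $b$ close to $\beta$ and $\nu$ close to $\sigma$ shows that $p^{-s}g(p)$ is unbounded.

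In (c), exactness follows from $g(p)\leq Cp^\theta$ and Proposition \ref{glower}(b). If $\sigma<1/\beta$ and one of the integrals diverges, then $g(p)=o(p^\theta)$ by Proposition \ref{gupper}(b) and Lemma \ref{test}. If $\sigma=1/\beta$, the same is true by Proposition \ref{gupper}(c).
\end{proof}

The integrals in (c) are finite whenever the triple takes finitely many values. They are also finite for the uniform laws of the introduction with $a>0$, since there $P(\Delta\leq x)\geq cx^3$ and $P(\Delta'\leq x)\geq cx^2$ for small $x$. We finish by showing that (D) cannot be dropped from (a).

\begin{proposition}\label{counter} Let $P(-\ln w(2)>y)=1/\ln y$ for $y\geq e$, and let $w(1)=w(3)=\omega:=1-Ew(2)$. Then (A) and (B) hold and $\sigma=\infty$, but $\cH^{h_s}(T)=0$, $P$-a.s., for every $s\geq0$.
\end{proposition}
\begin{proof} Only the last assertion needs proof. Write $r=e^{-H}$ and $f(H):=r^{-\alpha}EX(r)$. Let $m\geq2$ be the first index with $-\ln w(z_m)>H^{0.9}$. The event
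\[\{m\leq H^{0.04},\ w(z_m)\leq r^3,\ R_{z_m}\leq1/r\}\]
has probability tending to $0.9$ as $H\to\infty$. On it, the cells $T_{z_m'}$ and $T_{z_m''}$ are attached within distance $r^2$ of $x_0$. Their scales lie in $[\omega^2\exp(-H^{0.94}),\omega^2]$, and their cascades are independent of the event and of these scales. Counting the mass within $r-r^2$ of the point of attachment, we get, for $H$ above some $H_0$,
\[f(H)\geq\tfrac32\inf\left\{f(H'):\ H-H^{0.95}\leq H'\leq H+\ln\omega\right\}.\]
The function $f$ is bounded away from zero on $[0,H_0]$, and it takes at least $(H-H_0)/H^{0.95}$ iterations to reach this interval. So $f(H)\geq\exp(cH^{0.05})$ for large $H$.

Since $X(r)\leq M$, the Paley--Zygmund inequality gives $P(X(r)\geq EX(r)/2)\geq cr^{2\alpha}$. Also $Y(r)\geq\omega^\alpha X_3(r)$. Corollary \ref{decay} with $p=3\alpha H$ now yields $\Phi(n)\leq C\exp(-c(\ln n)^{0.05})$, and Lemma \ref{criteria}(a) completes the proof.
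\end{proof}

\end{document}
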